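\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem A}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\Cob}{3\mathrm{Cob}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mir}{\mathrm{mir}}

\title{Homological Topological Quantum Field Theories from Heegaard Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

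\begin{abstract}
Andreev proved that a Morse compatible collection of Heisenberg local systems
on configuration spaces of surfaces defines a $(2+1)$-dimensional topological
quantum field theory. We give a simpler proof under the same hypotheses. The map
of a cobordism is written as one intersection pairing in the configuration space
of a Heegaard surface. Only handles of index $1$ then have to be studied, and the
Reidemeister--Singer theorem replaces the presentation of the cobordism category.
The homological input reduces to a gradient flow argument and the vanishing of
$p$ parallel arcs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several representations that come from quantum groups can be realized in the
twisted homology of configuration spaces. The first examples were Lawrence's
representations of braid groups \cite{Law}, one of which Bigelow \cite{Big01} and
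Krammer \cite{Kra} proved to be faithful. For a surface $\Sigma$ with one boundary
component, Blanchet, Palmer and Shaukat \cite{BPS} studied local systems $\calL$
whose monodromy factors through a Heisenberg group. De Renzi and Martel \cite{DM}
recovered Lyubashenko's representations of mapping class groups in this setting.
The relevant module consists of the \emph{small cycles}
\[
 \bbF_\calL(\Sigma)=\operatorname{Im}\bigl[\bbH(\Sigma;\calL)\to\bbH^{BM}(\Sigma;\calL)\bigr],
\]
the Borel--Moore classes that have compact representatives.

Andreev \cite{And} extended the construction to the category $\Cob$ of connected
cobordisms. A handle of index $1$ acts by moving a small cycle off the attaching
discs and adding $p-1$ points that run along the belt circle. A handle of index
$2$ acts by the transposed map. His main theorem says that these maps form a
topological quantum field theory (TQFT) when the coefficients are \emph{Morse
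compatible}; we recall this condition in Section~\ref{sec:morse}. His proof checks
the five families of relations in a relative version of Juh\'asz's presentation
\cite{Juh18}, and it treats monoidality for each index. It relies on explicit
formulas for the handle maps, found by a diagrammatic calculus with coefficients
in the Heisenberg group.

\medskip
\noindent\textit{Main result.}
We reprove that theorem, with a formula for the functor. Write $\Mod_R^\pm$ for
the quotient of $\Mod_R$ in which $f$ and $-f$ are identified, and $\sigma$ for
the central element of the Heisenberg group given by a half twist.

\begin{maintheorem}[{\cite[Theorem A]{And}}]
Let $p$ be $2$ or an odd integer $\geq3$, and let $R$ be a commutative unital ring
with involution. Let $\calL$ be a Morse compatible collection of $p$-Heisenberg
local systems of $R$-modules with perfect sesquilinear pairings. Assume that
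$(-\sigma)^p$ acts trivially and that $1-(-\sigma)^k$ acts invertibly for $0<k<p$.
Then the maps of elementary cobordisms are well defined on the modules
$\bbF_\calL(\Sigma)$. They extend uniquely to a monoidal functor $\bbF_\calL$ from
$\Cob$ to $\Mod_R$ if $p$ is odd, and to $\Mod_R^\pm$ if $p=2$.
\end{maintheorem}

We first show that the index $1$ maps define a monoidal functor $u$ on compression
bodies. The same construction, with conjugate coefficients and the opposite
boundary arc, gives a second functor $u^+$. If a Heegaard surface cuts $M$ into
compression bodies $W_-$ and $W_+$, we set
\begin{equation}\label{eq:formula}
 \langle\bbF_\calL(M)x,y\rangle=\langle u(W_-)x,\,u^+(W_+)y\rangle .
\end{equation}
This expression is multiplicative under boundary connected sum. Multiplicativity
gives monoidality, invariance under stabilization, and also the composition law,
because attaching a $1$-handle is the same as taking a boundary sum with a solid
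torus. No naturality, locality or commutation relation has to be checked for
handles of index $2$.

The homological part also becomes shorter. We compute only ordinary homology, by
flowing a configuration until one of its points reaches the boundary. Apart from
half twists, we never evaluate a loop in the Heisenberg group. We use no result of
\cite{And}. Beyond textbook algebraic topology, we quote only the classical facts
collected in Theorem~\ref{thm:RS}.

The definitions in Section~\ref{sec:construction} are Andreev's, as is the idea
that the index $1$ map is well defined because $p$ points on parallel arcs give
zero. Bases of arcs, their duality, and the factorial in Lemma~\ref{lem:fusion}
are known from \cite{Big04,Mar,AP,BPS,DM}. The flow in Lemma~\ref{lem:cubes} is a
counterpart of the compression argument of \cite{Big04,BPS}, and it extends the
translation used for the disc in \cite{And}. Building quantum invariants from
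Heegaard splittings goes back to Crane \cite{Cra}, Kohno \cite{Koh} and Funar
\cite{Fun}; Kerler \cite{Ker} used such splittings to find generators of $\Cob$.
Juh\'asz \cite{Juh18} observed that invariance under handle slides follows from
isotopy invariance and commutation.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:heis} describes small
cycles and their pairing. Section~\ref{sec:construction} recalls the construction
and proves Theorem~A.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix $R$ and $p$ as in Theorem~A and put $m=p-1$. Let $\calC=\Mod_R$ for odd $p$
and $\calC=\Mod_R^\pm$ for $p=2$. Identities between maps of state spaces are
understood in $\calC$. For $p=2$ they therefore hold up to one overall sign.

\subsection{Cobordism categories}
An object of $\Cob$ is a compact connected oriented surface with one parametrized
boundary circle. A morphism is a connected oriented cobordism with vertical
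boundary $S^1\times I$, up to diffeomorphism relative to the boundary. We picture
an object $\Sigma$ as a square with handles, with bottom side $\partial_-\Sigma$
and top side $\partial_+\Sigma$. The monoidal product $\natural$ joins two squares
side by side, and its unit is the disc $D$. Diffeomorphisms $d$ of surfaces
preserve the orientation and the boundary parametrization. We write $M_d$ for the
mapping cylinder of $d$, and $\overline\Sigma$ for $\Sigma$ with the opposite
orientation.

By a \emph{$1$-handle} $M:\Sigma_-\to\Sigma_+$ we mean an elementary cobordism of
index $1$, with its belt circle $\nu:S^1\to\Sigma_+$. Its \emph{trajectory space}
$\calT_M$ is the compact surface left untouched by the surgery. It is embedded by
$i_-$ in $\Sigma_-$ as the complement of two open discs, and by $i_+$ in
$\Sigma_+$ as the complement of an open annulus around $\nu$. Reversing all
orientations gives a $1$-handle $M^\mir:\overline\Sigma_-\to\overline\Sigma_+$.

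A \emph{compression body} is a composite of mapping cylinders and $1$-handles.
Compression bodies form a monoidal subcategory $\Comp\subset\Cob$. For
$W:\Sigma_-\to\Sigma_+$, let $W^*:\Sigma_+\to\Sigma_-$ be its reflection in a
horizontal plane. Thus $M_d^*=M_{d^{-1}}$, and the elementary cobordisms of index
$2$ are the reflections $M^*$ of $1$-handles.

Fix a one-holed torus $E$, two circles $\alpha,\beta\subset E$ that cross once, and
$1$-handles $H_\alpha,H_\beta:D\to E$ with these belts. The feet of any $1$-handle
on $\Sigma$ can be moved into a disc next to the boundary. Hence every such handle
has the form $M_d\circ(\Id_\Sigma\natural H_\alpha)$.

\subsection{TQFTs and Heegaard splittings}
A TQFT is a monoidal functor $\Cob\to\calC$. A \emph{Heegaard splitting} of
$M:\Sigma_-\to\Sigma_+$ is a pair of compression bodies
$W_\pm:\Sigma_\pm\to\Sigma$ with $M=W_+^*\circ W_-$. A \emph{disc system} of a
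compression body is a family of disjoint discs, with boundaries on the outgoing
surface, that cuts it into a connected product cobordism. These discs are the
cocores of $1$-handles that can be attached in any order.

\begin{theorem}\label{thm:RS}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every morphism of $\Cob$ has a Heegaard splitting. Any two of its splittings
are connected by a sequence of the moves
\[
 (W_-,W_+)\leftrightarrow(M_d\circ W_-,M_d\circ W_+),\qquad
 (W_-,W_+)\leftrightarrow(W_-\natural H_\alpha,W_+\natural H_\beta).
\]
\item Any two disc systems of a compression body are related by isotopies and
slides of one disc over another.
\item If $M_d=M_{d'}$, then $d$ and $d'$ are isotopic relative to the boundary.
\end{enumerate}
\end{theorem}

Part (a) is the Reidemeister--Singer theorem for a sutured manifold with one
suture; see \cite[Proposition~2.13]{Juh06} and \cite[Proposition~2.36]{JTZ}. The
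first move accounts for isotopies of the Heegaard surface. The second is a
stabilization, moved next to the boundary. For (b), see \cite[Appendix~B]{Bon} or
\cite[Lemma~2.11]{JTZ}. Part (c) holds because surface diffeomorphisms that are
homotopic relative to the boundary are isotopic \cite{Eps}.

\subsection{Configuration spaces and twisted homology}
Let $X$ be an object of $\Cob$ or a trajectory space. Write $\Conf_n(X)$ for the
space of $n$-element subsets of $X$ and $\Conf_*(X)$ for the union over $n\geq0$.
Let $\Conf^\pm_n(X)$ consist of the subsets that meet $\partial_\pm X$. For a local
system $\calL$ on $\Conf_*(X)$, put
\[
 \bbH(X;\calL)=\bigoplus_{n\geq0}H_*(\Conf_n(X),\Conf_n^-(X);\calL),
\]
and define $\bbH^{BM}(X;\calL)$ in the same way with Borel--Moore homology. The
module of \emph{small cycles} $\mathring\bbH(X;\calL)$ is the image of the natural
map $\iota:\bbH\to\bbH^{BM}$. A superscript $+$ means that $\partial_+X$ is used in
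place of $\partial_-X$. We write $|x|=n$ if $x$ is a class on $\Conf_n(X)$.

A \emph{map with coefficients} $(Y,\calL)\to(Y',\calL')$ is a proper map $f$ together
with a morphism $\calL\to f^*\calL'$. Such maps of pairs act on both homologies.
They commute with $\iota$, as do cross products, so both operations preserve small
cycles. Along an isotopy, coefficients are always carried by parallel transport.
This commutes with morphisms of local systems and does not change the induced maps
on homology.

The conjugate $\overline\calL$ is $\calL$ with scalars acting through the involution.
A \emph{perfect sesquilinear pairing} on $\calL$ is a morphism
$(-,-):\calL\otimes\overline\calL\to R$ that identifies each factor with the dual of
the other.

\section{Heisenberg homology}\label{sec:heis}

In this section $X$ is an object of $\Cob$ or a trajectory space. Every statement
also holds with $\partial_-$ and $\partial_+$ exchanged.

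\subsection{Heisenberg local systems}
For $n\geq2$, the Heisenberg group is the quotient of $\pi_1\Conf_n(X)$ in which
the counterclockwise half twist of two points becomes a central element $\sigma$.
The monodromy of a $p$-Heisenberg local system factors through a certain finite
quotient of this group. All counterclockwise half twists are conjugate, so the
assumptions on $\sigma$ in Theorem~A imply the following.
\begin{itemize}
\item[(H)] For $n\geq2$ there is an automorphism $\xi$ of $\calL|_{\Conf_n(X)}$ such
that transport along every counterclockwise half twist is $-\xi$. Moreover
$\xi^p=1$, and $1-\xi^k$ is invertible for $0<k<p$.
\end{itemize}
In \cite{And} a loop acts by inverse transport, so $\xi=-\sigma^{-1}$, which is
called $q^2$ there. Property (H) passes to conjugate systems and to oriented
subsurfaces, and we assume it from now on. Put $\ff_0=\ff_1=1$ and
\[
 \ff_k=\sum_{\pi\in S_k}\xi^{\ell(\pi)}=\prod_{j=1}^k\frac{1-\xi^j}{1-\xi},
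\]
where $\ell(\pi)$ is the number of inversions of $\pi$. Then $\ff_k$ is invertible
for $k<p$ and zero for $k\geq p$.

\subsection{Twisted cycles and bases}
Take disjoint oriented arcs $\gamma_1,\dots,\gamma_r$ in $X$ with ends on
$\partial_-X$, and labels $k_i\geq0$. The product
$\Delta=\prod_i\Conf_{k_i}(\gamma_i)$ is contractible. We orient it by listing the
points in order along each arc. A flat section $v$ of $\calL$ over $\Delta$ gives a
class $\Delta\otimes v\in\bbH^{BM}(X;\calL)$. If all labels are $1$, we call $\Delta$
a \emph{cube}. A cube is compact and gives a class in $\bbH(X;\calL)$.

Choose a \emph{band decomposition} of $X$: a square with bottom $\partial_-X$, and
$r$ bands attached to its top. Let $\gamma_i$ be the cores of the bands, extended
down to $\partial_-X$, and let $\gamma_i^\vee$ be the cocores. For
$\bk=(k_1,\dots,k_r)$, the \emph{basic cube} $Q_\bk$ consists of $k_i$ parallel
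copies of each $\gamma_i$. Let $L_\bk$ be the module of flat sections over $Q_\bk$.

\begin{lemma}\label{lem:cubes}
$\bbH(X;\calL)=\bigoplus_\bk Q_\bk\otimes L_\bk$.
\end{lemma}

\begin{proof}
Fix $n$, and put $Y=\Conf_n(X)$, $Y^-=\Conf_n^-(X)$ and
$Z=\Conf_n(\bigcup_i\gamma_i^\vee)$. Consider the downward gradient flow of the
band decomposition, with one saddle point in each band. The time a point takes to
reach $\partial_-X$ is a continuous function $X\to[0,\infty]$. It is infinite exactly
on the cocores. Given a configuration outside $Z$, let all its points flow until
one of them lies on $\partial_-X$. No collisions occur, so this is a deformation
retraction of $Y\setminus Z$ onto $Y^-$. Hence
\[
 H_*(Y,Y^-;\calL)=H_*(Y,Y\setminus Z;\calL).
\]
The closed submanifold $Z$ has codimension $n$. Its components are the contractible
spaces $\prod_i\Conf_{k_i}(\gamma_i^\vee)$ with $\sum k_i=n$. The cube $Q_\bk$ meets
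$Z$ transversally in one point, which lies in the component indexed by $\bk$. The
Thom isomorphism now gives the claim.
\end{proof}

We next compare an arc $\gamma$ with label $k$ to $k$ parallel copies of $\gamma$
with label $1$. Rotate a short segment of $\gamma$ counterclockwise through a right
angle, so that it crosses the parallel copies. The crossing points form a
configuration $*$. We compare coefficients at $*$, and we order the copies by the
orientation of the rotated segment.

\begin{lemma}\label{lem:fusion}
In $\bbH^{BM}(X;\calL)$, $k$ adjacent parallel arcs with label $1$ and coefficient
$v$ may be replaced by one arc with label $k$ and coefficient $\ff_kv$. In
particular, $\iota$ kills every cube with $p$ adjacent parallel arcs. An arc with
label $k<p$ can always be replaced by $k$ parallel arcs with label $1$.
\end{lemma}

\begin{proof}
Any other arcs stay fixed throughout. Draw $\gamma$ pointing upwards, so that the
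copies are numbered from right to left. Let $y_1,\dots,y_k$ be the heights of the
points on them. Squeeze the copies horizontally onto $\gamma$. Collisions occur
only at the final time, and only where two heights agree. With this locus removed,
the homotopy is a proper map to the configuration space. It is therefore a
Borel--Moore homology from the cube to the sum of its $k!$ open chambers, each
mapped homeomorphically onto $\Conf_k(\gamma)$.

Consider a chamber with $\ell$ inversions, that is, pairs $i<j$ with $y_i>y_j$. It
is mapped with degree $(-1)^\ell$. Its coefficient is the transport of $v$ along
the following loop: move from $*$ into the chamber, squeeze, and rotate
counterclockwise back to $*$. Along this loop, the vector joining two points turns
by $\pi$ if they form an inversion, and by $0$ otherwise. So the loop is a braid in
a disc with exponent sum $\ell$, and by (H) it acts as $(-\xi)^\ell$. The chamber
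contributes $\xi^\ell v$, and the sum over all chambers is $\ff_kv$.
\end{proof}

\subsection{Pairing of small cycles}
Let $\Sigma\in\Cob$ and let $\calL$ carry a perfect sesquilinear pairing. Intersection
of cycles in $\Conf_n(\Sigma)$ pairs $\bbH(\Sigma;\calL)$ with
$\bbH^+(\Sigma;\overline\calL)$. As in \cite{And}, we multiply the usual sign by
$(-1)^{n(n-1)/2}$. With this convention, intersection numbers are multiplicative
under cross products. In particular, if the $i$-th point of an intersection is a
crossing of the $i$-th arcs of the two cycles, its sign is the product of the
signs of these crossings.

The intersection is still defined when either one of the two cycles is a
Borel--Moore cycle. It therefore descends to a pairing
\[
 \langle-,-\rangle:\mathring\bbH(\Sigma;\calL)\otimes\mathring\bbH^+(\Sigma;\overline\calL)\to R .
\]

\begin{proposition}\label{prop:small}
This pairing is perfect. For every band decomposition of $\Sigma$, the map $\iota$
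restricts to an isomorphism
\[
 \bigoplus_{k_1,\dots,k_r<p}Q_\bk\otimes L_\bk\xrightarrow{\ \simeq\ }\mathring\bbH(\Sigma;\calL).
\]
\end{proposition}

\begin{proof}
Since $\partial\Sigma$ is connected, the cocores $\gamma_i^\vee$ are the cores of a
band decomposition based on $\partial_+\Sigma$. Let $Q_\bl^\vee$ be its basic cubes.
By Lemmas~\ref{lem:cubes} and~\ref{lem:fusion}, the two modules are spanned by the
classes $\iota(Q_\bk\otimes v)$ and $\iota(Q^\vee_\bl\otimes w)$ with all
$k_i,l_i<p$. The first class is carried by $\prod_i\Conf_{k_i}(\gamma_i)$, with
coefficient $\ff_{k_1}\cdots\ff_{k_r}v$. This product misses $Q_\bl^\vee$ unless
$\bk=\bl$, in which case they meet once, transversally. Thus
\[
 \langle\iota(Q_\bk\otimes v),\iota(Q_\bl^\vee\otimes w)\rangle
 =\pm\delta_{\bk\bl}\,(\ff_{k_1}\cdots\ff_{k_r}v,w).
\]
The right side is a perfect pairing between two finite direct sums of coefficient
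modules. Hence both sums inject into Borel--Moore homology, and both claims follow.
\end{proof}

\section{Construction of homological TQFTs}\label{sec:construction}

\subsection{Twisted homology of $\Conf_{p-1}(S^1)$}
Fix an arc $J\subset S^1$ and a base configuration $s\in\Conf_m(J)$. The fundamental
group of $\Conf_m(S^1)$ is generated by the loop $t$ that moves each point to the
next one. Put $p'=2$ if $p=2$, and $p'=2p$ otherwise. Let $\calA$ be the local
system with fiber $R[t]/(t^{p'}-1)$ at $s$, and set
\[
 S=(\Conf_m(S^1),\calA),\qquad \eta=\sum_{k=0}^{p'-1}\bigl((-1)^{m-1}t\bigr)^k .
\]
The loop $t$ multiplies both $\eta$ and the local orientation by $(-1)^{m-1}$.
So $\Conf_m(J)\otimes\eta$ extends to a fundamental class
$[S]\in H_m^{BM}(\Conf_m(S^1);\calA)$.

Let $\kappa:S\to S$ be a reflection of the circle preserving $J$ and $s$, with
coefficient map $t^k\mapsto(-1)^{m(m-1)/2}t^{-k}$. It multiplies the orientation of
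$\Conf_m(J)$ by $(-1)^{m(m+1)/2}$, so
\begin{equation}\label{eq:reflection}
 \kappa_*[S]=(-1)^m[S].
\end{equation}

\subsection{Morse compatible local systems}\label{sec:morse}
We restate the definition from \cite[Section~4.3]{And} in terms of maps with
coefficients. For each $\Sigma\in\Cob$, let $\calL(\Sigma)$ be a local system on
$\Conf_*(\Sigma)$ that satisfies (H) and has a perfect sesquilinear pairing. Put
\[
 C(\Sigma)=(\Conf_*(\Sigma),\calL(\Sigma)),\qquad
 C(\calT_M)=(\Conf_*(\calT_M),i_-^*\calL(\Sigma_-)).
\]
The additional data are:
\begin{itemize}
\item a lift $d:C(\Sigma)\to C(\Sigma')$ of each mapping class $d$;
\item a lift $\mu:C(\Sigma_1)\times C(\Sigma_2)\to C(\Sigma_1\natural\Sigma_2)$ of the
union map, where $\Sigma_1\sqcup\Sigma_2$ is the complement of a vertical strip in
$\Sigma_1\natural\Sigma_2$;
\item a basis vector $e$ of the fiber of $\calL(D)$ over $\Conf_0(D)$, with $(e,e)=1$;
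\item identifications $\chi:\calL(\overline\Sigma)\to\overline{\calL(\Sigma)}$;
\item for each $1$-handle $M$, a lift $\psi_M:C(\calT_M)\times S\to C(\Sigma_+)$ of
the map $(x,z)\mapsto i_+(x)\cup\nu(z)$.
\end{itemize}
On coefficients, $d$, $\mu$ and $\chi$ are isomorphisms that preserve the pairings.
On trajectory spaces, the coefficient maps of $d$ and $\mu$ are pulled back along
$i_-$. Transporting $\psi_{M^\mir}$ by $\chi$ gives a map $\psi_M^+$, which is an
analogue of $\psi_M$ for the conjugate systems. The collection is \emph{Morse
compatible} if the following conditions hold.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} \emph{Monoidal structure.} The lifts of mapping classes respect
identities and composition. The map $\mu$ is natural with respect to them, is
associative, and has unit $e$.

\item\label{M2} \emph{Invariance.} If a diffeomorphism of $1$-handles $M\to M'$
restricts to $d_\pm$ on $\Sigma_\pm$ and to $d_\calT$ on $\calT_M$, then
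$d_+\circ\psi_M=\psi_{M'}\circ(d_\calT\times\Id)$. Reflecting the parametrization of
the belt replaces $\psi_M$ by $\psi_M\circ(\Id\times\kappa)$.

\item\label{M3} \emph{Locality.} As maps with coefficients on
$C(\Sigma)\times C(\calT_M)\times S$,
\[
 \psi_{\Id\natural M}(\mu(x,y),z)=\mu(x,\psi_M(y,z)),\qquad
 \psi_{M\natural\Id}(\mu(y,x),z)=\mu(\psi_M(y,z),x).
\]

\item\label{M4} \emph{Conjugation.} Under $\chi$, the data $d$, $\mu$, $e$ of the
reversed surfaces become the conjugates of the original data. Here
$\overline{\Sigma_1\natural\Sigma_2}=\overline\Sigma_2\natural\overline\Sigma_1$, and
the two arguments of $\mu$ are exchanged without a sign.

\item\label{M5} \emph{Handle cancellation.} Let $\alpha(J)$ and $\beta(J)$ be short
segments through the crossing point, parametrized so that a counterclockwise
quarter turn carries $\beta|_J$ to $\alpha|_J$. Put
$v_\alpha=\psi_{H_\alpha}(e\otimes\eta)$ and $v_\beta=\psi^+_{H_\beta}(e\otimes\eta)$,
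and carry $v_\beta$ to $*=\alpha(s)$ by this turn. Then
$(v_\alpha,\ff_m^{-1}v_\beta)=1$.
\end{enumerate}
Condition \ref{M5} spells out conventions that are given by a figure in \cite{And}.
It is imposed there for every cancelling pair over a disc; we need only one.

By \ref{M4}, the conjugate systems with the maps $\psi^+_M$ also satisfy
\ref{M1}--\ref{M3}. Indeed, these are the same conditions for the reversed
surfaces, with the two identities in \ref{M3} exchanged.

\subsection{State spaces and the action of elementary cobordisms}
Fix a Morse compatible collection and put
\[
 \bbF(\Sigma)=\bbF_\calL(\Sigma)=\mathring\bbH(\Sigma;\calL(\Sigma)),\qquad
 \bbF^+(\Sigma)=\mathring\bbH^+(\Sigma;\overline{\calL(\Sigma)}).
\]
Each construction below is described for $\bbF$ and applies equally to $\bbF^+$.

\subsubsection{Mapping classes and monoidality}
A mapping class acts by push-forward, $\bbF(d)=d_*$. Write
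$x\cdot y=\mu_*(x\times y)$. If $\Sigma_1$ has genus $g_1$, define
\begin{equation}\label{eq:tensorator}
 \mu:\bbF(\Sigma_1)\otimes\bbF(\Sigma_2)\to\bbF(\Sigma_1\natural\Sigma_2),\qquad
 x\otimes y\mapsto(-1)^{mg_1|y|}\,x\cdot y .
\end{equation}
Band decompositions of $\Sigma_1$ and $\Sigma_2$ combine to one of
$\Sigma_1\natural\Sigma_2$, whose basic cubes are the products of basic cubes.
So $\mu$ is an isomorphism by Proposition~\ref{prop:small}. The disc has no bands,
so $\bbF(D)=Re$. By \ref{M1}, $\mu$ is natural, unital and associative; for three
factors, both bracketings give the sign $(-1)^{m(g_1|y|+g_1|z|+g_2|z|)}$.

The coefficient maps of $d$ and $\mu$ preserve the pairings. The signs
\eqref{eq:tensorator} for $\bbF$ and $\bbF^+$ cancel in an intersection number. Hence
\begin{equation}\label{eq:pairing}
 \langle d_*x,d_*y\rangle=\langle x,y\rangle,\qquad
 \langle\mu(x_1\otimes x_2),\mu(y_1\otimes y_2)\rangle
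 =\langle x_1,y_1\rangle\langle x_2,y_2\rangle,\qquad
 \langle e,e\rangle=1 .
\end{equation}

\subsubsection{Index 1}
For a $1$-handle $M:\Sigma_-\to\Sigma_+$ and a small cycle $x$ on $\calT_M$, put
$\Psi_M(x)=(\psi_M)_*(x\times[S])$.

\begin{lemma}\label{lem:descent}
The map $(i_-)_*:\mathring\bbH(\calT_M;i_-^*\calL(\Sigma_-))\to\bbF(\Sigma_-)$ is
surjective. There is a unique map $u_M:\bbF(\Sigma_-)\to\bbF(\Sigma_+)$ with
$u_M\circ(i_-)_*=\Psi_M$.
\end{lemma}

\begin{proof}
The surface $\calT_M$ is the boundary sum of $\Sigma_-$ and two annuli, which $i_-$
fills in. So it has a band decomposition whose cores are those of $\Sigma_-$
together with two arcs $\delta_1,\delta_2$. The arc $\delta_j$ cuts off an annulus
that contains the $j$-th inner boundary circle and meets no other core.

Let $Q$ be a basic cube and let $j\in\{1,2\}$. In $\Sigma_+$, join the belt $\nu$ to
$\partial_-\Sigma_+$ by a path through the $j$-th annulus that avoids the arcs of
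$Q$. Drag a segment of $\nu$ along this path into $\partial_-\Sigma_+$. The rest of
$\nu$ becomes an arc parallel to $\delta_j$. Modulo $\Conf_*^-$, the cycle
$\Conf_m(\nu)$ becomes this arc with label $m$. Since $m<p$,
Lemma~\ref{lem:fusion} gives
\[
 \Psi_M\,\iota(Q\otimes v)=\iota(Q'\otimes v')
\]
for some $v'$, where $Q'$ is $Q$ with $m$ more copies of $\delta_j$. By
Lemma~\ref{lem:cubes}, $\Psi_M$ therefore takes values in $\bbF(\Sigma_+)$.

Suppose that $Q$ contains a copy of $\delta_j$, and use this $j$ above. Then $Q'$ has
at least $p$ parallel arcs, so $\Psi_M$ kills $\iota(Q\otimes v)$. So does $(i_-)_*$,
because in $\Sigma_-$ the innermost copy of $\delta_j$ can be pushed into
$\partial_-\Sigma_-$.

The small cycles on $\calT_M$ are thus the sum of two submodules. One is killed by
both maps. The other is spanned by the basic cubes of $\Sigma_-$ with all $k_i<p$,
and $(i_-)_*$ maps it isomorphically onto $\bbF(\Sigma_-)$ by
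Proposition~\ref{prop:small}. The lemma follows.
\end{proof}

Apply homology to \ref{M2} and \ref{M3}, and use the surjectivity of $(i_-)_*$. By
\eqref{eq:reflection}, $u_M$ does not depend, in $\calC$, on the direction of the
belt. We also obtain
\begin{equation}\label{eq:natural}
 u_{M'}\circ\bbF(d_-)=\bbF(d_+)\circ u_M,
\end{equation}
together with $u_{\Id\natural M}(x\cdot y)=x\cdot u_My$ and
$u_{M\natural\Id}(y\cdot x)=(-1)^{m|x|}u_My\cdot x$. The last sign comes from moving
$[S]$ past $x$. Since $u_M$ raises the degree by $m$ and the genus by $1$, these two
identities give
\begin{equation}\label{eq:local}
 u_{\Id\natural M}\circ\mu=\mu\circ(\Id\otimes u_M),\qquad
 u_{M\natural\Id}\circ\mu=\mu\circ(u_M\otimes\Id).
\end{equation}
More precisely, the second equation is exact. The first holds up to the constant
$(-1)^{mg}$, where $g$ is the genus of the unchanged summand.

\subsubsection{Index 2}
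Let $u_M^+:\bbF^+(\Sigma_-)\to\bbF^+(\Sigma_+)$ be the map obtained in the same way
from $\psi_M^+$. The index $2$ cobordism $M^*$ acts by the transpose of $u_M^+$,
which exists by Proposition~\ref{prop:small}.

This agrees with \cite{And}, where the transpose of $u_{M^\mir}$ is used. There,
$\bbF(\overline\Sigma)$ is identified with $\bbF^+(\Sigma)$ by $\chi$ and a half turn of
the boundary collar. The half turn is an isotopy supported in a collar common to
$\calT_M$, $\Sigma_-$ and $\Sigma_+$. It commutes with $(i_-)_*$ and with the insertion
of $[S]$, so it takes $u_{M^\mir}$ to $u_M^+$.

\subsection{Functoriality}

\begin{lemma}\label{lem:comp}
The maps $\bbF(d)$ and $u_M$ define a monoidal functor $u:\Comp\to\calC$. Likewise,
$\bbF^+(d)$ and $u_M^+$ define a monoidal functor $u^+$.
\end{lemma}

\begin{proof}
Two $1$-handles attached along disjoint pairs of discs give the same map in either
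order. Indeed, a diffeomorphism $\Sigma\cong\Sigma'\natural D$ puts one pair in
$\Sigma'$ and the other in $D$. By \eqref{eq:natural} and \eqref{eq:local}, both
composites then become the tensor product of the two handle maps.

We show that all factorizations of a compression body $W$ give the same map, by
induction on the number of $1$-handles. If there are none, this is
Theorem~\ref{thm:RS}(c). Otherwise, \eqref{eq:natural} lets us absorb a final
cylinder into the last handle. So the factorization has the form $W=M\circ W_1$
with $M$ a $1$-handle, and by induction it gives the map $u_M\circ u(W_1)$.

The isotopy class of the cocore $B$ of $M$ determines $(M,W_1)$, up to reversing the
belt and passing a cylinder from one factor to the other. By \eqref{eq:natural},
the map depends only on this class; call it $u_B$. If $B$ and $B'$ belong to one disc
system, their handles can be attached last, in either order. Hence $u_B=u_{B'}$.
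Two systems related by a slide have a disc in common. By
Theorem~\ref{thm:RS}(b), $u_B$ is therefore independent of $B$.

Thus $u$ is a functor. It is monoidal by \eqref{eq:local} and the naturality of $\mu$.
\end{proof}

\begin{lemma}\label{lem:cancel}
$\langle u(H_\alpha)e,u^+(H_\beta)e\rangle=(\pm1)^m$.
\end{lemma}

\begin{proof}
The two classes are the cycles $\Conf_m(\alpha)$ and $\Conf_m(\beta)$, with
coefficients $v_\alpha$ and $v_\beta$. The complement of $\alpha\cup\beta$ is a collar
of $\partial E$. So a segment of $\beta$ outside $\beta(J)$ can be dragged into
$\partial_+E$ without meeting $\alpha$. The second class becomes an arc with label
$m$. By Lemma~\ref{lem:fusion}, it is represented by the cube on $m$ parallel arcs
with coefficient $\ff_m^{-1}v_\beta$ at $*$.

Each of these arcs crosses $\alpha$ once, so the cube meets $\Conf_m(\alpha)$ only at
$*$. Both cycles order the points of $*$ along $\alpha(J)$, and the $m$ crossings
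have the same sign $\varepsilon$. By \ref{M5}, the intersection number is
$\varepsilon^m(v_\alpha,\ff_m^{-1}v_\beta)=\varepsilon^m$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For compression bodies $W_\pm:\Sigma_\pm\to\Sigma$, define
$\bbF(W_-,W_+):\bbF(\Sigma_-)\to\bbF(\Sigma_+)$ by
\[
 \langle\bbF(W_-,W_+)x,y\rangle=\langle u(W_-)x,u^+(W_+)y\rangle,
 \qquad y\in\bbF^+(\Sigma_+).
\]
This is possible because the pairing is perfect. By \eqref{eq:pairing} and
Lemma~\ref{lem:comp},
\begin{equation}\label{eq:mult}
 \bbF(W_-\natural V_-,W_+\natural V_+)\circ\mu
 =\mu\circ\bigl(\bbF(W_-,W_+)\otimes\bbF(V_-,V_+)\bigr).
\end{equation}

\emph{Independence of the splitting.} The first move in Theorem~\ref{thm:RS}(a)
does not change the map, by \eqref{eq:pairing}. By Lemma~\ref{lem:cancel},
$\bbF(H_\alpha,H_\beta)$ is the identity in $\calC$. So \eqref{eq:mult} gives
invariance under the second move. We obtain a map $\bbF(M)$ that depends only on
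$M=W_+^*\circ W_-$ and satisfies \eqref{eq:formula}. By \eqref{eq:mult} it is
compatible with boundary connected sums.

The splittings $(W,\Id)$ and $(\Id,W)$ show that $\bbF(W)=u(W)$, and that $\bbF(W^*)$
is the transpose of $u^+(W)$. Hence $\bbF$ preserves identities and takes the
prescribed values on all elementary cobordisms.

\emph{Composition.} Consider the cobordisms $N$ such that
$\bbF(N\circ M)=\bbF(N)\circ\bbF(M)$ for every $M$ composable with $N$. They are
closed under composition. Every cobordism is a composite of cobordisms
$\Id\natural H_\alpha$ and reflected compression bodies $V^*$, the latter including
all mapping cylinders. It suffices to treat these two cases.

If $N=V^*$, then $(W_-,W_+\circ V)$ is a splitting of $N\circ M$. Therefore
\[
 \langle\bbF(N\circ M)x,y\rangle
 =\langle u(W_-)x,u^+(W_+)u^+(V)y\rangle
 =\langle\bbF(M)x,u^+(V)y\rangle
 =\langle\bbF(N)\bbF(M)x,y\rangle .
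\]
If $N=\Id\natural H_\alpha$, then $N\circ M=M\natural H_\alpha$. By \eqref{eq:mult}, both
$\bbF(N\circ M)$ and $\bbF(N)\circ\bbF(M)$ send $x$ to
$\mu(\bbF(M)x\otimes u(H_\alpha)e)$.

So $\bbF$ is a monoidal functor $\Cob\to\calC$. It is unique because the elementary
cobordisms generate $\Cob$.
\end{proof}

\section{Discussion}

\begin{enumerate}
\item The Heisenberg group entered only through property (H). Theorem~A therefore
holds for every Morse compatible collection with this property, whether or not
its monodromy is finite.

\item Suppose that each identity in \ref{M1}--\ref{M5} holds only up to a unit of
$R$ that does not depend on the number of points. The same proof then gives a
projective TQFT. This is the form needed for the Schr\"odinger local systems.

\item Theorems B and C of \cite{And} identify two examples with the
Frohman--Nicas--Donaldson and Kerler--Lyubashenko theories. We have not reproved
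these comparisons. They apply unchanged, since our functor has the same values on
elementary cobordisms.
\end{enumerate}

\end{document}
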